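\documentclass[11pt,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lem}{\textbf{Lemma}}
\theoremstyle{definition}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{example}{\textbf{Example}}
\newcommand{\Bm}{B_{\mathrm m}}
\newcommand{\Cu}{C_{\mathrm u}}
\newcommand{\Sn}{\mathcal S_\eta}
\newcommand{\df}{\,\mathrm df}

\begin{document}

\title{A Short Proof of the Capacity Bound\\ under General Nonuniform Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Eldar and Goldsmith bounded the capacity of a Gaussian waveform channel sampled at rate $f_s$ by water-filling over the frequency set of measure $f_s$ with the highest SNR. We give a short, self-contained proof of this converse. It compares the gains of the sampled channel with the eigenvalues of one operator that does not depend on the sampler, and then applies Jensen's inequality twice. The sampler enters only through the number of samples it takes. The bound therefore holds without time preservation, without finite duration, and without right-invertibility, whose removal those authors conjectured. The same argument gives an explicit bound at every block length, and its two lemmas also show that filter banks reach the limit.
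\end{abstract}

\section{Introduction}

Water-filling gives the capacity of a Gaussian waveform channel when the receiver sees the whole output \cite{Gal}. Chen, Eldar and Goldsmith asked what remains when the receiver keeps only $f_s$ samples per second. They first treated filter banks and modulation banks \cite{SMN}, and then a general class of nonuniform samplers \cite{CEG}. Their main theorem says that no sampler in this class does better than water-filling over the best frequency set of measure $f_s$.

The proof outlined in \cite{CEG} starts from a capacity formula for periodic samplers, written in terms of infinite aliasing matrices. It approximates a general sampler by periodic extensions and separates the blocks by guard zones. The full version \cite{CGE} assumes that the sampler is right-invertible and that the whitened channel response decays like $t^{-1.5-\epsilon}$. A footnote there conjectures that right-invertibility can be dropped. We know of no other proof of the theorem.

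The tools used here are classical. The reduction to parallel channels is that of \cite[Ch.~8]{Gal}. Comparing a sample count with the eigenvalues of a time--frequency limiting operator goes back to Landau \cite{Lan}. Kipnis, Eldar and Goldsmith \cite{KEG} treat the source-coding analogue for general bounded linear samplers, and motivate it by a finite-dimensional eigenvalue comparison. Eigenvalue sums of this kind are usually evaluated by the Kac--Murdock--Szeg\H{o} theorem \cite{KMS}; an elementary route through circulant and polynomial approximation appears in \cite{LBHS}. We use instead the Berezin--Lieb inequality \cite{Ber,Lieb}, whose Fourier form is familiar in spectral theory \cite{Lap}, and we include its short proof.

Our contribution is a way of combining these tools that needs no approximation of the channel or of the sampler. We raise the SNR to a constant level wherever it falls below that level. Each sample then contributes a fixed amount to the bound, and the rest is a difference of two concave eigenvalue sums, each controlled by Jensen's inequality. Two points in the statement of \cite{CEG} need repair. The ratio in its water-level equation is inverted, a misprint corrected in \cite{CGE}. Also, with infinitely many branches the sampling rate must refer to all samples together, since otherwise the statement is false (Example~\ref{ex}).

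\section{Sampled Channel Capacity}

\subsection{System Model}

The channel output is
\[
r(t)=h(t)*x(t)+\eta(t),
\]
where $\eta$ is zero-mean stationary Gaussian noise independent of $x$. Its spectral density $\Sn$ is locally integrable and positive almost everywhere (a.e.). All waveforms and samples are real. Fourier transforms are denoted by capital letters, $\mu$ is Lebesgue measure, logarithms are natural, and $[s]^+=\max(s,0)$. Put
\[
G=H/\sqrt{\Sn},\qquad \gamma=|G|^2 .
\]
The SNR $\gamma$ is an even function of frequency.

The receiver has $M\le\infty$ branches. Branch $k$ applies a linear operator to $r$ and samples the result on a set $\Lambda_k$. Each sample is thus a linear functional $y_i=\int q_i(t)r(t)\,\mathrm dt$, where $q_i$ may contain impulses. We require only that its noise have finite variance, that is, $\phi_i:=\sqrt{\Sn}\,Q_i\in L^2(\mathbb R)$. Then
\begin{equation}\label{model}
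y_i=\int GX\overline{\phi_i}\df+z_i,\quad
\mathbb E z_iz_l=\int\phi_i\overline{\phi_l}\df,
\end{equation}
where the $z_i$ are jointly Gaussian with mean zero. This model contains the time-preserving systems of \cite{CEG}, which are built from modulators and periodic operators.

\subsection{Sampling Rate}

Let $N_T$ be the number of samples taken in $[-T,T]$, over all branches.

\begin{definition}[\bf Sampling Rate]\label{rate}
A sampling system has rate at most $f_s$ if $\limsup_{T\to\infty}N_T/2T\le f_s$.
\end{definition}

In \cite{CEG} the rate is the sum of the Beurling densities of the $\Lambda_k$. A set of Beurling density $D$ has $2TD+o(T)$ points in $[-T,T]$, so every finite bank of rate $f_s$ in that sense satisfies Definition~\ref{rate}. So does an infinite bank whose merged sampling set, counted with multiplicity, has density $f_s$. The converse in \cite{CGE} is proved for the merged set (see Proposition~1 there). For an infinite bank, the densities of the separate branches are not enough.

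\begin{example}[Hidden samples]\label{ex}
Take $H=\Sn=1$, and let every branch compute $\int_{t-1}^{t}r(s)\,\mathrm ds$. Enumerate the integers as $n_1,n_2,\dots$, and let $\Lambda_k$ consist of $n_k$ and the odd multiples of $2^k$. The Beurling densities $2^{-k-1}$ sum to $1/2$. Yet every integer is sampled, so the capacity at power $P$ is $\frac12\log(1+P)$. This exceeds the water-filling value $\frac14\log(1+2P)$ for $f_s=1/2$.
\end{example}

\subsection{Capacity Definition}

Fix $P>0$. For a sampling system $\mathcal P$, let
\[
C_T^{\mathcal P}=\sup\frac1{2T}\,I(x;y_1,\dots,y_{N_T}),
\]
where the supremum is over random inputs $x$ supported on $[-T,T]$ with $\mathbb E\|x\|^2\le2TP$. The capacity of $\mathcal P$ is $\lim_{T\to\infty}C_T^{\mathcal P}$, when this limit exists. As in \cite{CEG}, the converse bounds the upper limit whether or not the limit exists.

\section{Capacity Analysis}

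\subsection{An Upper Bound on Sampled Channel Capacity}

\begin{theorem}[\bf Converse]\label{conv}
Let $\Bm$ be a set of measure $f_s$ such that
\[
\int_{\Bm}\gamma\df=\sup_{\mu(B)=f_s}\int_B\gamma\df<\infty,
\]
and let $\nu$ satisfy $\int_{\Bm}[\nu-1/\gamma]^+\df=P$. Every linear sampling system $\mathcal P$ of rate at most $f_s$ obeys
\[
\limsup_{T\to\infty}C_T^{\mathcal P}\le\Cu:=\frac12\int_{\Bm}[\log(\nu\gamma)]^+\df .
\]
\end{theorem}

Finiteness of the supremum is implicit in \cite{CEG}, since without it the defining equation does not single out the frequencies of highest SNR. It is weaker than the assumption $\gamma\in L^1(\mathbb R)$ of \cite{CGE}.

The proof uses one auxiliary operator. Given an even integrable function $\kappa\ge0$, define $K$ on $L^2[-T,T]$ by
\[
\langle Kx,x\rangle=\int\kappa|X|^2\df .
\]
Its kernel is $k(t-s)$, where $k$ is the inverse Fourier transform of $\kappa$. This kernel is real, symmetric and bounded, so $K$ is compact, and it is positive semidefinite. Hence $L^2[-T,T]$ has a real orthonormal basis $e_1,e_2,\dots$ of eigenfunctions, with eigenvalues $a_1\ge a_2\ge\dots\ge0$. (The whole basis can be listed in this order: $X$ is entire, so $K$ is either zero or injective.)

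The first lemma contains everything we need about the sampler.

\begin{lem}\label{par}
Suppose that $\gamma\le\theta+\kappa$ a.e.\ for a constant $\theta\ge0$, and that $N_T<\infty$. There are $n\le N_T$ and gains $\lambda_1\ge\dots\ge\lambda_n>0$ such that
\begin{equation}\label{parallel}
C_T^{\mathcal P}=\max\frac1{4T}\sum_{i=1}^n\log(1+p_i\lambda_i),
\end{equation}
the maximum being over $p_i\ge0$ with $\sum p_i\le2TP$. Moreover, $\lambda_i\le\theta+a_i$ for each $i\le n$.
\end{lem}

\begin{proof}
By \eqref{model}, any linear relation among the $\phi_i$ holds almost surely among the $y_i$. We may therefore delete redundant samples and apply Gram--Schmidt to the rest, without changing the mutual information. Now the $\phi_i$ are orthonormal and $y=Wx+z$, where $W$ is linear and $z$ is a standard Gaussian vector. Bessel's inequality gives
\begin{equation}\label{bessel}
\|Wx\|^2\le\int\gamma|X|^2\df\le\theta\|x\|^2+\langle Kx,x\rangle .
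\end{equation}
So $W$ is bounded, and its rank $n$ is at most $N_T$. Rotate $y$ according to the singular value decomposition of $W$, and discard the coordinates that are pure noise. What remains is
\[
y_i=\sqrt{\lambda_i}\,\langle x,v_i\rangle+z_i,\qquad 1\le i\le n,
\]
with $v_1,\dots,v_n$ orthonormal in $L^2[-T,T]$. The powers $p_i=\mathbb E\langle x,v_i\rangle^2$ sum to at most $2TP$. The mutual information of these parallel channels is at most $\frac12\sum\log(1+p_i\lambda_i)$, with equality for independent centered Gaussian inputs. This proves \eqref{parallel}.

Finally, the span of $v_1,\dots,v_i$ contains a unit vector $x$ orthogonal to $e_1,\dots,e_{i-1}$. For this vector $\|Wx\|^2\ge\lambda_i$ and $\langle Kx,x\rangle\le a_i$. Thus \eqref{bessel} gives $\lambda_i\le\theta+a_i$.
\end{proof}

The second lemma is the Berezin--Lieb inequality for $K$. Write
\[
\kappa_T=\kappa*F_T,\qquad F_T(f)=\frac{\sin^2(2\pi Tf)}{2T\pi^2f^2}.
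\]
The Fej\'er kernel $F_T$ is an approximate identity, so $\|\kappa_T-\kappa\|_1\to0$ as $T\to\infty$.

\begin{lem}\label{jen}
If $\varphi:[0,\infty)\to[0,\infty)$ is continuous and concave, with $\varphi(0)=0$, then
\[
\int\varphi(\kappa)\df\le\frac1{2T}\sum_{i=1}^\infty\varphi(a_i)\le\int\varphi(\kappa_T)\df .
\]
\end{lem}

\begin{proof}
Let $u_f(t)=e^{j2\pi ft}$ on $[-T,T]$, and put $w_i(f)=|E_i(f)|^2=|\langle e_i,u_f\rangle|^2$. Plancherel's theorem and the definition of $K$ give
\[
\int w_i\df=1,\qquad\int\kappa\,w_i\df=a_i .
\]
Expanding $u_f$ in the basis $(e_i)$ gives
\begin{align*}
\textstyle\sum_iw_i(f)&=\|u_f\|^2=2T,\\
\textstyle\sum_ia_iw_i(f)&=\langle Ku_f,u_f\rangle=2T\kappa_T(f).
\end{align*}
Jensen's inequality, applied first in $f$ and then in $i$, yields
\begin{align*}
\textstyle\int\varphi(\kappa)\,w_i\df&\le\varphi(a_i),\\
\textstyle\sum_i\varphi(a_i)\,w_i(f)&\le2T\varphi(\kappa_T(f)).
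\end{align*}
Sum the first inequality over $i$ and integrate the second over $f$. All terms are nonnegative, so sums and integrals may be interchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Let $\theta_0$ be the essential supremum of $\gamma$ outside $\Bm$. Then $\gamma\ge\theta_0$ a.e.\ on $\Bm$, since otherwise exchanging two sets of equal small measure would increase $\int_{\Bm}\gamma\df$. In particular $\theta_0<\infty$. Choose
\[
\theta=\max(\theta_0,1/\nu),\qquad\kappa=[\gamma-\theta]^+ .
\]
The function $\kappa$ is even and vanishes a.e.\ outside $\Bm$, so it is integrable. Also $\gamma\le\theta+\kappa$.

Introduce the nonnegative, nondecreasing function
\begin{align*}
\psi(s)&=\max_{p\ge0}\,\{\log(1+ps)-p/\nu\}\\
&=[\log(\nu s)]^+-[1-1/(\nu s)]^+ .
\end{align*}
Since $\theta\ge1/\nu$, for $a\ge0$ we have
\begin{align}
\Phi(a)&:=\psi(\theta+a)-\psi(\theta)\notag\\
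&\phantom{:}=\log\Big(1+\frac a\theta\Big)-\frac1{\nu\theta}\cdot\frac a{\theta+a}.\label{Phi}
\end{align}
Almost everywhere on $\Bm$ we have $\psi(\gamma)=\psi(\theta+\kappa)$. Indeed, either $\gamma=\theta+\kappa$, or $\gamma<\theta=1/\nu$ and both sides vanish. The definitions of $\nu$ and $\Cu$ therefore give
\begin{align}
2\Cu&=\frac P\nu+\int_{\Bm}\psi(\gamma)\df\notag\\
&=\frac P\nu+f_s\psi(\theta)+\int\Phi(\kappa)\df .\label{Cu}
\end{align}

By Lemma~\ref{par} and the definition of $\psi$,
\begin{align}
2C_T^{\mathcal P}&\le\frac P\nu+\frac1{2T}\sum_{i=1}^n\psi(\theta+a_i)\notag\\
&\le\frac P\nu+\frac{N_T}{2T}\psi(\theta)+\frac1{2T}\sum_{i=1}^\infty\Phi(a_i).\label{CT}
\end{align}
Both $\log(1+a/\theta)$ and $a/(\theta+a)$ are concave in $a$. In \eqref{Phi}, apply the upper bound of Lemma~\ref{jen} to the first and the lower bound to the second. Since $\log(1+a/\theta)$ has Lipschitz constant $1/\theta$, we obtain
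\[
\frac1{2T}\sum_{i=1}^\infty\Phi(a_i)\le\int\Phi(\kappa)\df+\frac{\|\kappa_T-\kappa\|_1}\theta .
\]
Insert this in \eqref{CT} and compare with \eqref{Cu}:
\begin{equation}\label{finite}
C_T^{\mathcal P}\le\Cu+\frac{\psi(\theta)}2\Big(\frac{N_T}{2T}-f_s\Big)+\frac{\|\kappa_T-\kappa\|_1}{2\theta}.
\end{equation}
Letting $T\to\infty$ proves the theorem.
\end{proof}

\subsection{Achievability}

The converse is now complete. We next show that the same lemmas give the matching result for the filter banks of \cite[Theorem~3]{CEG}.

A \emph{band} of rate $\Delta$ is a set $\{f:m\Delta/2\le|f|<(m+1)\Delta/2\}$, where $m\ge0$ is an integer. It has measure $\Delta$, and its translates by $\Delta\mathbb Z$ tile the line up to a null set. Consider finitely or countably many disjoint bands $B_k$, with rates $\Delta_k$ summing to $f_s$. Their \emph{filter bank} applies the frequency response $\mathbf 1_{B_k}$ in branch $k$ and samples on $\Lambda_k=(\mathbb Z+\frac12)/\Delta_k$. This branch takes $2\lfloor T\Delta_k+\frac12\rfloor\le4T\Delta_k$ samples in $[-T,T]$, so $N_T/2T\to f_s$ by dominated convergence.

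\begin{theorem}[\bf Achievability]\label{ach}
Under the hypotheses of Theorem~\ref{conv}, the capacity of this filter bank exists and equals the water-filling value on $B=\bigcup_kB_k$,
\[
C(B)=\max_{p\ge0,\ \int p\le P}\ \frac12\int_B\log(1+p\gamma)\df .
\]
The supremum of these capacities over finite banks is $\Cu$. If $\Bm$ is a union of intervals up to a null set, some finite or countable bank attains $\Cu$.
\end{theorem}

\begin{proof}
The samples do not depend on $H$ outside $B$. In computing the capacity we may thus set $H=0$ there and use both lemmas with $\theta=0$ and $\kappa=\gamma\in L^1$. Put $\lambda_i=0$ for $i>n$. Then $\lambda_i\le a_i$ for all $i$, and $\sum a_i=2T\int\gamma\df$ by Lemma~\ref{jen}. We claim that
\begin{equation}\label{trace}
\textstyle\sum_i(a_i-\lambda_i)=o(T).
\end{equation}

Let $G_t(f)=G(f)e^{-j2\pi ft}$, and let $\Pi$ be the orthogonal projection onto the span of the $\phi_i$. When the $\phi_i$ are orthonormal, the rows of $W$ are the functions $t\mapsto\langle G_t,\phi_i\rangle$. Hence
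\[
\sum_i\lambda_i=\int_{-T}^T\|\Pi G_t\|^2\,\mathrm dt .
\]
The sample at $s\in\Lambda_k$ has $\phi_{k,s}=\sqrt{\Sn}\,\mathbf 1_{B_k}e^{-j2\pi fs}$. These functions are complete in $L^2(B_k)$. Indeed, if $u$ is orthogonal to all of them, then $u\sqrt{\Sn}$ is integrable on the tile $B_k$ and all its Fourier coefficients vanish.

Let $m_{k,L}(t)$ be the squared norm of the projection of $G_t$ onto the span of the $\phi_{k,s}$ with $|s-t|\le L$. It has period $1/\Delta_k$ in $t$, and it increases to $\int_{B_k}\gamma\df$ as $L\to\infty$. The bands are disjoint, so $\|\Pi G_t\|^2\ge\sum_km_{k,L}(t)$ for $|t|\le T-L$. Fatou's lemma gives
\[
\liminf_{T\to\infty}\frac1{2T}\sum_i\lambda_i\ge\sum_k\Delta_k\int_0^{1/\Delta_k}m_{k,L}(t)\,\mathrm dt .
\]
As $L\to\infty$ the right side increases to $\int\gamma\df$, which proves \eqref{trace}.

By \eqref{trace} and Lemma~\ref{jen},
\[
\frac1{2T}\sum_i\varphi(\lambda_i)\to\int\varphi(\gamma)\df
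\]
for every Lipschitz $\varphi$ allowed in that lemma, and so for differences of such functions. For any $\beta>0$, both $[\log(\beta s)]^+$ and $[1-1/(\beta s)]^+$ are such differences, since each becomes concave on adding $\min(\beta s,1)$. Therefore, at each fixed water level $\beta$, the power and the rate of the parallel channels in \eqref{parallel} converge to
\[
\int_B[\beta-1/\gamma]^+\df\quad\text{and}\quad\frac12\int_B[\log(\beta\gamma)]^+\df .
\]
Both limits are continuous in $\beta$. Unless $\gamma=0$ a.e.\ on $B$, in which case there is nothing to prove, the first equals $P$ at a unique level and is strictly increasing near it. Taking $\beta$ just below and just above this level shows that $C_T^{\mathcal P}\to C(B)$.

It remains to choose $B$ for the original channel. We may take $\Bm$ symmetric by replacing it with
\[
(\Bm\cap-\Bm)\cup\big((\Bm\cup-\Bm)\cap(-c,c)\big),
\]
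where $c\in[0,\infty]$ is chosen to keep the measure $f_s$. Up to a null set, this exchanges only frequencies at which $\gamma=\theta_0$, so $\Cu$ is unchanged. It also preserves openness.

If $\Bm$ is open up to a null set, split its positive half into dyadic intervals. Together with their mirror images these are bands, and $C(B)=\Cu$. In general, as $M\to\infty$ there are unions $B$ of $M$ bands of rate $f_s/M$ with $\mu(B\triangle\Bm)\to0$. Taking $p=[\nu-1/\gamma]^+\mathbf 1_{\Bm}$ gives
\[
\Cu\ge C(B)\ge\frac12\int_{B\cap\Bm}[\log(\nu\gamma)]^+\df\to\Cu .\qedhere
\]
\end{proof}

\section{Discussion}

We close with three comments on the argument.

\textbf{Role of the threshold}. The function $\psi$ is neither convex nor concave, so Lemma~\ref{jen} does not apply to it directly. Raising the SNR to $\theta$ removes the positive parts from $\psi$ and leaves the two concave terms in \eqref{Phi}. It also selects $\Bm$, because only the excess of $\gamma$ over $\theta$ enters the operator $K$. This is why the proof needs no eigenvalue distribution theorem, and no continuity or decay of the channel.

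\textbf{Structure of the sampler}. Gram--Schmidt accepts any finite family of samples, however ill-conditioned. Right-invertibility thus plays no part, which confirms the conjecture in \cite{CGE}. Time preservation is not needed either. Once the input is confined to $[-T,T]$, the bound \eqref{finite} holds for any $N_T$ linear measurements of the output.

\textbf{Finite block length}. The last term of \eqref{finite} is the same for all samplers. If $\kappa$ has finite total variation $V$, then
\[
\|\kappa_T-\kappa\|_1\le\int F_T(f)\min\big(V|f|,\,2\|\kappa\|_1\big)\df,
\]
which is $O(T^{-1}\log T)$. For such a channel, any sampler with $N_T\le2Tf_s+O(1)$ satisfies $C_T^{\mathcal P}\le\Cu+O(T^{-1}\log T)$.

\begin{thebibliography}{11}

\bibitem{Gal} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. New York: Wiley, 1968.

\bibitem{SMN} Y.~Chen, Y.~C. Eldar, and A.~J. Goldsmith, ``Shannon meets Nyquist: Capacity of sampled Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~8, 2013. arXiv:1109.5415.

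\bibitem{CEG} Y.~Chen, Y.~C. Eldar, and A.~J. Goldsmith, ``Channel capacity under general nonuniform sampling,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2012. arXiv:1202.0871.

\bibitem{CGE} Y.~Chen, A.~J. Goldsmith, and Y.~C. Eldar, ``Channel capacity under sub-Nyquist nonuniform sampling,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014. arXiv:1204.6049.

\bibitem{Lan} H.~J. Landau, ``Necessary density conditions for sampling and interpolation of certain entire functions,'' \emph{Acta Math.}, vol.~117, pp.~37--52, 1967.

\bibitem{KEG} A.~Kipnis, Y.~C. Eldar, and A.~J. Goldsmith, ``Fundamental distortion limits of analog-to-digital compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~9, 2018. arXiv:1601.06421.

\bibitem{KMS} M.~Kac, W.~L. Murdock, and G.~Szeg\H{o}, ``On the eigen-values of certain Hermitian forms,'' \emph{J. Rational Mech. Anal.}, vol.~2, pp.~767--800, 1953.

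\bibitem{LBHS} X.~Liu, R.~Bustin, G.~Han, and S.~Shamai, ``An elementary proof of a classical information-theoretic formula,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2019. arXiv:1809.01422.

\bibitem{Ber} F.~A. Berezin, ``Covariant and contravariant symbols of operators,'' \emph{Math. USSR-Izv.}, vol.~6, pp.~1117--1151, 1972.

\bibitem{Lieb} E.~H. Lieb, ``The classical limit of quantum spin systems,'' \emph{Commun. Math. Phys.}, vol.~31, pp.~327--340, 1973.

\bibitem{Lap} A.~Laptev, ``Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces,'' \emph{J. Funct. Anal.}, vol.~151, pp.~531--545, 1997.

\end{thebibliography}

\end{document}
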